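\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
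\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Kodaira Dimension of Eigenconfigurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variety parametrizing the ordered eigenpoints of tensors of order $d$ in $\p^n$, up to projective equivalence. We prove that it is of general type for every $n\ge2$ and all large $d$. Hence the eigenpoints of the general tensor admit no rational parametrization and, under the Bombieri--Lang conjecture, tensors with only rational eigenpoints are not Zariski dense. The same holds for the ordered points of a complete intersection of $n$ hypersurfaces of the same large degree. The proof combines a bound on the singularities of interpolation determinants with height inequalities on the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

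Once a basis is fixed, a tensor in $(\C^{n+1})^{\otimes d}$ gives a tuple $T=(g_0,\dots,g_n)$ of forms of degree $d-1$. Its \emph{eigenscheme} $E(T)\subseteq\p^n$ is cut out by the $2\times2$ minors of
\[
\begin{pmatrix}x_0&\dots&x_n\\ g_0&\dots&g_n\end{pmatrix}.
\]
For general $T$ it consists of $N=1+(d-1)+\dots+(d-1)^n$ distinct \emph{eigenpoints} \cite{CS}.

The eigenpoints of a matrix can be any $n+1$ general points. There is the same freedom for binary tensors, and for the seven eigenpoints of a $3\times3\times3$ tensor. In larger formats the eigenpoints are in special position, and Abo, Seigal and Sturmfels \cite[Section 5]{ASS} started the study of the configurations which occur. Beorchia, Galuppi and Venturello characterized them in the plane \cite[Theorems 5.5 and 6.4]{BGV}, and proved that the unordered eigenconfigurations of ternary forms make up a rational variety \cite[Corollary 3.8]{BGV}. For results in higher dimension, see \cite{BM}. The variety of unordered eigenconfigurations of arbitrary tensors is rational as well, by a theorem of G\'omez-Mont and Kempf \cite{GK}.

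These results recognize an eigenconfiguration or parametrize its equations. They do not produce its points. Can the eigenpoints of the general tensor be written as rational functions of free parameters, as they can for matrices? This is a question about the following varieties.

\begin{definition}
Let $Y_{n,d}\subseteq(\p^n)^N$ be the closure of the set of tuples of distinct points $(p_1,\dots,p_N)$ which form the eigenscheme of a tensor of order $d$. Let $M_{n,d}$ be a smooth projective model of $Y_{n,d}/\PGL_{n+1}$.
\end{definition}

Birationally, $M_{n,d}$ is also the moduli space of foliations by curves of degree $d-1$ on $\p^n$ with all singular points marked. It is rational for $n=1$ and for $(n,d)=(2,3)$. Our main result says that for large $d$ it is as far from rational as possible.

\begin{thmx}\label{thm:A}
For every $n\ge2$ there is $d_0(n)$ such that $M_{n,d}$ is of general type for all $d\ge d_0(n)$.
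\end{thmx}

Our proof also covers a more classical case. The nine base points of a pencil of plane cubics can be parametrized, because eight of them are free and determine the ninth. Nothing similar exists in high degree.

\begin{thmx}\label{thm:B}
Let $n\ge2$ and let $e$ be large in terms of $n$. The variety of ordered $e^n$-tuples of points which are the complete intersection of $n$ hypersurfaces of degree $e$ in $\p^n$, modulo $\PGL_{n+1}$, is of general type.
\end{thmx}

Varieties of ordered points lying on hypersurfaces are studied from the determinantal viewpoint in \cite{CMS}. We know of no earlier general type statement for either of our two families.

Theorem \ref{thm:A} has geometric and arithmetic consequences. They contrast with the situation over the reals, where tensors with only real eigenpoints fill an open set in every format \cite{Koz}.

\begin{thmx}\label{thm:C}
Let $n\ge 2$ and $d\ge3$.
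\begin{enumerate}
\item The variety $Y_{n,d}$ is unirational for only finitely many pairs $(n,d)$.
\item Let $d\ge d_0(n)$. Consider a family of tensors over a curve of genus at most one, containing a very general tensor. If every eigenpoint is a rational function on the curve, then the general members of the family have projectively equivalent eigenschemes.
\item Let $d\ge d_0(n)$ and assume the Bombieri--Lang conjecture. Over any number field, the tensors with $N$ distinct eigenpoints, all rational over that field, are not Zariski dense.
\end{enumerate}
\end{thmx}

We now describe the argument and the plan of the paper. In Section \ref{sec:basic} we show that $k\sim d^n/n!$ of the eigenpoints can be chosen freely, and that they nearly determine the others. The configurations of $k$ points which impose dependent conditions on tensors are defined by an ideal $\fm$ on $(\p^n)^k$. Sections \ref{sec:valued} and \ref{sec:sing} prove that $\fm$ has mild singularities along stable configurations (Theorem \ref{thm:local}). In Section \ref{sec:can} we turn this into a lower bound for the canonical class, in the manner of the Noether--Fano inequality. Averaging over the permutations of all $N$ points then makes the negative terms negligible.

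The closest relative of Theorem \ref{thm:local} is Berman's Gibbs stability \cite{Ber,FO}, in the equivariant form of Andreasson, Berman and Svensson \cite{ABS}. That theory concerns log canonical thresholds of interpolation determinants of line bundles. We need a canonical threshold for a vector bundle, and we prove the estimate directly.

We do not compute $d_0(n)$. For symmetric tensors we obtain only the weaker Proposition \ref{prop:sym}.

\section{Basic results on ordered eigenconfigurations}\label{sec:basic}

Fix $n\ge2$, let $G=\PGL_{n+1}$ and let $e\ge2$. We treat two cases together:
\begin{itemize}
\item[(T)] $e=d-1$, $\cE=T_{\p^n}(e-1)$, $\mu=n$, $\nu=1$, $c=ne+1$;
\item[(CI)] $\cE=\oo_{\p^n}(e)$, $\mu=1$, $\nu=n$, $c=e$.
\end{itemize}
In both, $\cE$ has rank $\mu$ and determinant $\oo(c)$, the bundle $\cE(-e)$ is globally generated, and $\mu\nu=n$. Put $W=H^0(\cE)$ and $k_0=\binom{e+n}{n}$. Then $\dim W$ is $nk_0+\binom{e+n-1}{n-1}$ in case (T) and $k_0$ in case (CI). By the Euler sequence, eigenschemes are the zero schemes of sections of $T_{\p^n}(d-2)$.

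A general $U\in\Gr(\nu,W)$ vanishes on a set $Z$ of $N$ reduced points, where $N=e^n$ in case (CI). We use the following known facts.
\begin{itemize}
\item[(F1)] $Z$ determines $U$, and $I_Z(a)$ is the image of $U\otimes H^0(\cE^\vee(a))$ for every $a$. In case (T), see \cite{GK} and \cite[Remark 3.2]{BGV}.
\item[(F2)] If $\mu m\le\dim W$ and $p_1,\dots,p_m$ are general, then $W\to\bigoplus_i\cE|_{p_i}$ is surjective. In case (T) this is the main theorem of \cite{Lau}.
\end{itemize}
Let $Y$ be the variety of such $U$ with an ordering $p_1,\dots,p_N$ of $Z$. It is \'etale over $\Gr(\nu,W)$, and by (F1) it is birational to its image in $(\p^n)^N$.

\begin{lemma}\label{lem:irr}
The variety $Y$ is irreducible.
\end{lemma}
\begin{proof}
We show that the monodromy group is $S_N$, by the method of \cite{Har}. Any two distinct points impose independent conditions on $W$, so the group is doubly transitive. Let $\xi$ be a nonreduced scheme of length two. Since $I_\xi\otimes\cE$ is globally generated, a general $U\subseteq H^0(I_\xi\otimes\cE)$ vanishes exactly on $\xi$ and on $N-2$ reduced points. The incidence variety of pairs $(U,p)$ is smooth, so the local monodromy at $U$ is a transposition.
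\end{proof}

From now on $e$ is large. Implied constants depend only on $n$, unless a subscript says otherwise. Put $w=\lfloor\sqrt e\rfloor$, and let $k$ be the largest integer such that
\[
k\equiv1\pmod{n+1}\quad\text{and}\quad\mu(k+w)\le\dim W.
\]
Then $r:=\dim W-\mu k=O(\sqrt e)$ and $k/k_0=1+O(1/e)$. We have $k-k_0\sim e^{n-1}/n!$ in case (T), and $k<k_0$ in case (CI).

Let $B=(\p^n)^k$, and let $\fm\subseteq\oo_B$ be the ideal of maximal minors of $W\to\bigoplus_{i=1}^k\cE|_{p_i}$. These minors have degree $c$ in each point.

For a set $S$ of points, let $D(S)$ be the locus where the sections vanishing on $S$ fail to generate $\cE$.

\begin{lemma}\label{lem:D}
If $S$ consists of at most $k$ general points, then $D(S)=S$.
\end{lemma}
\begin{proof}
Let $S$ be the generic $m$-tuple, with $k\le m\le k+2n$. Let $X$ be a geometric component of $D(S)$, different from $\p^n$ and from the points of $S$. There is a smallest subset $J\subseteq S$ such that $X$ is defined over the algebraic closure of $\C(J)$. Permuting the points gives at least $\binom m{|J|}$ components of $D(S)$. By B\'ezout's theorem there are at most $c^n<\binom m2$. Hence $|J|\le1$ or $|J|\ge m-1$.

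Suppose that $J\subseteq\{p\}$. An element of the stabilizer of $p$ defined over $\overline{\C(p)}$ sends the other points of $S$ to points which are again generic over that field. It therefore permutes the components of $D(S)$ defined over $\overline{\C(p)}$. The stabilizer is connected, so it preserves $X$, and $X$ is $\{p\}$ or $\p^n$. This was excluded, so $|J|\ge m-1$.

Now add two generic points to $S$. By the same argument, $X$ is not a component of the new locus, so it lies in a component of larger dimension. Thus, if the lemma failed for $k$ points, we would have $D(S)=\p^n$ for $k+2n$ generic points, against (F2). The case of fewer points follows, since $D(S)$ grows with $S$.
\end{proof}

\begin{proposition}\label{prop:dom}
The projection $Y\to B$ to the first $k$ points is dominant, and the zero locus of $\fm$ has codimension at least two.
\end{proposition}
\begin{proof}
Suppose that $Y\to(\p^n)^j$ is dominant, with $j<k$. By Lemma \ref{lem:D}, the first $j+1$ points of a general element of $Y$ impose independent conditions on $W$. The differential of $Y\to(\p^n)^{j+1}$ is identified with the evaluation $\operatorname{Hom}(U,W/U)\to\bigoplus_{i\le j+1}\operatorname{Hom}(U,\cE|_{p_i})$, so it is surjective. This proves the first claim by induction.

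A divisor in the zero locus of $\fm$ would give a hypersurface in $D(S)$ for $k-1$ general points.
\end{proof}

Since $k$ is prime to $n+1$, a point of $B$ is stable if and only if it is semistable. This means that every vector subspace of dimension $j$ contains at most $jk/(n+1)$ of the points. We write $B^s$ for the stable locus. The group $G$ acts freely on it, and $Q=B^s/G$ is smooth and projective.

\section{Configurations over valued fields}\label{sec:valued}

By a \emph{valued field} we mean a finitely generated extension $F$ of $\C(\tau)$ with a divisorial valuation $v$ such that $v(\tau)=1$. We denote its valuation ring by $O_F$. A subfield containing $\C(\tau)$ is again a valued field. For an extension $F\subseteq F'$, the ring $O_{F'}$ is essentially smooth over $O_F$, since it is flat and the closed fiber is a field of characteristic zero.

The valuation of a polynomial, or of a vector in a free module, is the least valuation of its coefficients. We call it \emph{primitive} if this is zero. For decomposable multivectors we have the Hadamard--Fischer inequality
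\begin{equation}\label{eq:HF}
v(\xi\wedge\eta\wedge\zeta)+v(\xi)\ge v(\xi\wedge\eta)+v(\xi\wedge\zeta).
\end{equation}
It reduces to $v(\eta\wedge\zeta)\ge v(\eta)+v(\zeta)$ on dividing by the saturated submodule defined by $\xi$.

We write each point $q$ in a standard chart where its coordinates $y_1,\dots,y_n$ are integral, and we trivialize all bundles on that chart. If $\fa$ is a finitely generated module of polynomials or of forms, its \emph{value} at $q$ is
\[
\fa(q)=\min\{v(f(q))\mid f\in\fa\}.
\]
If $q\in\p^n(F')$ is generic over $F$, we set
\[
A(q/F)=v(dy_1\wedge\dots\wedge dy_n),\quad\text{computed in }\textstyle\bigwedge^n\Omega_{O_{F'}/O_F}.
\]
This is the log discrepancy of the valuation $f\mapsto v(f(q))$ with respect to the pair formed by $\p^n_{O_F}$ and its closed fiber.

A \emph{Gauss point} $\g$ is obtained by adjoining new variables as coordinates, with $v(f(\g))=v(f)$. Adjoining Gauss points to both $F$ and $F'$ does not change $A(q/F)$. The \emph{generic point of the ball} $B(q,\rho)$ is $q+\tau^\rho\g$. Its log discrepancy is $n\rho$, and the value of $f$ there is $\min_\beta(v(\partial^\beta f(q))+\rho|\beta|)$. We call this the value \emph{on the ball}. It is a lower bound for the value at any point congruent to $q$ modulo $\tau^\rho$.

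\begin{lemma}\label{lem:der}
Let $q$ be generic over $F$ and let $\rho=A(q/F)$. Let $\fa$ be a module of polynomials of degree at most $m$ defined over $F$. Then
\[
v(\partial^\beta f(q))\ge v(f(q))-\rho|\beta|\quad\text{for all }f\in F[y].
\]
In particular, the value of $\fa$ on $B(q,\rho)$ equals $\fa(q)$, and $\fa(q)\le\fa(\g)+m\rho$.
\end{lemma}
\begin{proof}
Since $d\tau=0$, we have $v(d(f(q)))\ge v(f(q))$. Wedging with all the $dy_i$ but one gives the inequality for $|\beta|=1$, and we iterate. For the last claim, some Taylor coefficient of $f$ at $q$ has valuation $v(f)$.
\end{proof}

For the rest of this section and the next, fix a prime divisor $E$ over $B$ whose center meets $B^s$. Let $a_E\ge1$ be its log discrepancy. Put $b=e^{3n}$, and give $K=\C(B)(\tau)$ the valuation
\[
v\Bigl(\sum f_i\tau^i\Bigr)=\min_i(b\ord_Ef_i+i).
\]
The factor $b$ only serves to make rounding errors negligible. Write $O=O_K$ and $I=\{1,\dots,k\}$. The tautological points $p_i\in\p^n(K)$ reduce to a stable configuration modulo $\tau$.

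For $S\subseteq I$, let $K_S=\C(\tau,p_i\mid i\in S)$. Let $A(S)$ be the valuation of the wedge of the differentials of all coordinates of these points, in $\bigwedge\Omega_{O/\C[\tau]}$. If $z_1,\dots,z_{nk}$ are local coordinates with $E=\{z_1=0\}$, then $\Omega_{O/\C[\tau]}$ has basis $dz_1/z_1,dz_2,\dots,dz_{nk}$. Hence
\[
A(S)\in b\Z,\qquad A:=A(I)=b\,a_E.
\]
For $i\notin S$ we have
\[
A(i|S):=A(S\cup i)-A(S)=A(p_i/K_S)\ge0,
\]
and by \eqref{eq:HF} this number grows with $S$.

The points $p_i$ may be strongly correlated. We will compare them with copies which remember only their position relative to a small random sample. Say that $q$ \emph{specializes to} $p_i$ if $v(f(q))>0$ implies $v(f(p_i))>0$ for all forms $f$ over $O$.

Fix $0<\eps<1/2$. Let $P\subseteq I$ contain each index independently with probability $\eps$. For $i\in I$, put $F_0=K_{P\setminus i}$ and $F_1=F_0(p_i)$. Localize $O\otimes_{O_{F_0}}O_{F_1}$ at a prime which is minimal over $\tau$ and lies in the kernel of the multiplication map to $O/\tau$. The result is the valuation ring of a valued field, extending both $K$ and a second copy of $F_1$. Let $p_i'$ be the point $p_i$ of this second copy.

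By construction $p_i'$ specializes to $p_i$, and by base change $A(p_i'/K)=A(i|P\setminus i)$. Let $\alpha_i$ be the expectation of this number. Since $\sum_{i\notin P}A(i|P)\le A$, we have
\begin{equation}\label{eq:alpha}
\sum_{i\in I}\alpha_i\le\frac A{1-\eps}.
\end{equation}

The next proof combines Demailly's approximation by multiplier ideals with Clarkson's sampling argument \cite{Cla}.

\begin{proposition}\label{prop:approx}
Let $\fa\neq0$ be a module of forms over $O$, of a fixed degree at most $c$, which does not depend on $P$. Let $J\subseteq I$. Suppose that for $i\in J$ the value of $\fa$ on $B(p_i,\rho_i)$ is $u_i\le L$. Then
\[
\sum_{i\in J}u_i\le\EE\sum_{i\in J}\fa(p_i')+\eps^2e\sum_{i\in J}(n\rho_i+1)+O_\eps(L).
\]
\end{proposition}
\begin{proof}
Let $l=\lfloor\eps^2e\rfloor$ and $m=\lceil c/l\rceil=O_\eps(1)$. Spread $O$ out to a smooth affine variety, and let $\fb$ be the multiplier ideal of $\fa^{1/l}$ on $\p^n_O$. We use three standard facts \cite[Chapter 9]{Laz}.
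\begin{itemize}
\item By Nadel vanishing and Castelnuovo--Mumford regularity, $\fb$ is generated by forms of degree $m$.
\item By subadditivity $\fa\subseteq\fb^l$, so $\fa(p_i')\ge l\,\fb(p_i')$.
\item By definition of $\fb$, its value on $B(p_i,\rho_i)$ is at least $u_i/l-n\rho_i-1$. The same bound then holds for $\fb(p_i)$.
\end{itemize}
It follows that
\[
u_i-\fa(p_i')\le l(n\rho_i+1)+l\int_0^{L/l}\mathbf 1\{\fb(p_i)\ge t>\fb(p_i')\}\,dt.
\]
It suffices to prove, for each $t$, that the expected number of indices counted by the integrand is at most $\eps^{-1}\binom{m+n}n$.

Let $\Sigma=\{i\mid\fb(p_i)\ge t\}$, and let $\lambda_i$ be evaluation at $p_i$ on forms of degree $m$. Call $i\in\Sigma$ \emph{bad} if $\lambda_i$ is not in the $O$-span of the $\lambda_j$ with $j\in\Sigma\cap P\setminus i$. Suppose that $i\in\Sigma$ is not bad. By faithful flatness the relation can be taken over $O_{F_1}$, so it also holds with $p_i'$ in place of $p_i$. Hence $\fb(p_i')\ge t$.

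The span of the $\lambda_j$ with $j\in\Sigma\cap P$ is generated by at most $\binom{m+n}n$ of them. So $P$ contains at most that many bad indices. Whether $i$ is bad is independent of whether $i\in P$, and the claim follows.
\end{proof}

The following lemma is where stability enters. It produces the constant $n+2$, and any constant larger than $n+1$ would serve.

\begin{lemma}\label{lem:stable}
Let $\fa\subseteq O[x_0,\dots,x_n]_e$ have finite colength $\ell$. For $i\in I$, let $q_i$ be a point generic over $K$ which specializes to $p_i$. Then
\[
\sum_{i\in I}\fa(q_i)\le\frac k{k_0}\,\ell+\frac e{n+2}\sum_{i\in I}A(q_i/K).
\]
\end{lemma}
\begin{proof}
Order the numbers $z_i=\fa(q_i)-\frac e{n+2}A(q_i/K)$ decreasingly, and greedily select $n+1$ points $p_i$ with independent reductions. By stability, the $(j+1)$-st selected point has position at most $\lfloor jk/(n+1)\rfloor+1$. So the mean of $z_i$ over the selected indices is at least its mean over $I$. Relabel these indices $0,\dots,n$. We must show that $z_0+\dots+z_n\le(n+1)\ell/k_0$.

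Choose coordinates over $O$ in which $p_0,\dots,p_n$ are the coordinate points. By Smith normal form and Gaussian elimination, there is a basis $\tau^{\ell_\beta}f_\beta$ of $\fa$, indexed by $|\beta|=e$, such that $f_\beta$ is primitive and its reduction has lexicographic initial monomial $x^\beta$. We have $\sum\ell_\beta=\ell$.

Fix $i\in\{0,\dots,n\}$ and put $f=\prod_\beta f_\beta^{\beta_i}$. For $j\ne i$, the exponent of $x_j$ in the initial monomial of the reduction $\bar f$ is $\sum_\beta\beta_i\beta_j=\binom{e+n}{n+2}$. The torus degeneration of $\bar f$ to this monomial fixes the reduction of $p_i$. By semicontinuity, the log canonical threshold of $\bar f$ at that point is at least $\binom{e+n}{n+2}^{-1}$. The center of $q_i$ contains the point, so inversion of adjunction gives
\[
v(f(q_i))\le\binom{e+n}{n+2}A(q_i/K).
\]
On the other hand $v(f_\beta(q_i))\ge\fa(q_i)-\ell_\beta$, and $\sum_\beta\beta_i=k_0e/(n+1)$. Therefore
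\[
\fa(q_i)\le\frac{n+1}{k_0e}\sum_\beta\beta_i\ell_\beta+\frac{e-1}{n+2}A(q_i/K).
\]
Summing over $i$ concludes the proof.
\end{proof}

\section{Singularities of the interpolation locus}\label{sec:sing}

\begin{theorem}\label{thm:local}
Let $e$ be large in terms of $n$, and put $\alpha=(n+\frac32)/c$. Then the pair $(B^s,\fm^\alpha)$ is canonical. That is, $\alpha\ord_E\fm\le a_E-1$ for every prime divisor $E$ over $B^s$.
\end{theorem}

All estimates in this section are uniform in $E$. For a finite set $\cS$ of points over a valued field, let $R(\cS)$ be the valuation of the wedge of the $\mu|\cS|$ evaluation functionals on $W$. The difference
\[
R(q|\cS)=R(\cS\cup q)-R(\cS)
\]
is the value at $q$ of the $\mu\times\mu$ minors of the integral sections vanishing on $\cS$. Thus it is nonnegative and grows with $\cS$. We write $R^0$ for the same quantities with $\oo(e)$ in place of $\cE$.

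For $S\subseteq I$, let $\hat S$ consist of the points $p_i$ with $i\in S$ and of $k-|S|$ independent Gauss points. Then $R(\hat\varnothing)=0$ and $R(\hat I)=b\ord_E\fm$.

Substitute the points of $S$ in the generators of $\fm$. Take coefficients with respect to all the remaining points but one, and divide by $\tau^{R(\hat S)}$. We get a primitive module $\fa_S$ of forms of degree $c$, defined over $K_S$. By the symmetry of $\fm$ and Lemma \ref{lem:der},
\begin{equation}\label{eq:chain}
R(\widehat{S\cup i})-R(\hat S)=\fa_S(p_i)\le c\,A(i|S)\qquad\text{for all }i\notin S.
\end{equation}
Summing gives $R(\hat I)\le cA$. We have to improve this by a factor larger than $n+1$. First we show that no single point contributes much.

\begin{lemma}\label{lem:heavy}
For $i\notin S$ we have $\fa_S(p_i)=O(\sqrt e\,A)$.
\end{lemma}
\begin{proof}
Let $\cS$ be $\hat S$ with one Gauss point removed, so that $\fa_S(p_i)\le R(p_i|\cS)$. Put $\rho=A(i|S)$ and $t=\lfloor w/n\rfloor$. Let $\mathcal C$ consist of the points $p_i+\tau^\rho(j,0,\dots,0)$ for $1\le j\le t$. By Lemma \ref{lem:der}, $R(q|\cS)\ge R(p_i|\cS)$ for $q\in\mathcal C$. Hence
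\[
t\,R(p_i|\cS)\le R(\cS\cup\mathcal C).
\]
Let $\mathcal G$ be a set of $k-1$ Gauss points. In $\mathcal G\cup\mathcal C$, replace Gauss points by the points of $S$ one at a time. As $\mathcal C$ is defined over $K_{\{i\}}$, the argument for \eqref{eq:chain} gives
\[
R(\cS\cup\mathcal C)\le R(\mathcal G\cup\mathcal C)+cA.
\]

We claim that $R(\mathcal G\cup\mathcal C)=R(\mathcal C)$. Let $V$ be the reduction of the saturated span of the functionals of $\mathcal C$, so that $\dim V\le w$. By (F2), the functionals of $k+w$ generic points over the residue field span a direct sum $\bigoplus_jV_j$. The space $V\cap\bigoplus_jV_j$ projects injectively to some $w$ of the summands. So $V$ meets the sum of the other $k$ trivially, which proves the claim.

Finally, products of linear forms vanishing at the points of $\mathcal C$ show that $R(\mathcal C)\le\mu t^2\rho$. Thus $R(p_i|\cS)\le\mu tA+cA/t$.
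\end{proof}

In the next two propositions, for $S\subseteq I$ we set
\[
\rho_i=A(i|S\setminus i)\quad(i\in S),\qquad\sigma=\sum_{i\in S}\rho_i.
\]
We begin with the line bundle. The duality in the proof is the valuated form of Rado's theorem, see \cite{Mur}.

\begin{proposition}\label{prop:scalar}
If $|S|\le k_0-w$, then
\[
R^0(S)\le\frac{eA}{(n+2)(1-\eps)}+\eps^2e(n\sigma+k)+O_\eps(\sqrt e\,\sigma).
\]
\end{proposition}
\begin{proof}
Let $\Lambda_0$ be the dual of $O[x]_e$. For $i\in S$, let $\Lambda_i$ be spanned by the functionals $f\mapsto\tau^{\rho_i|\beta|}\partial^\beta f(p_i)$, so that $\tau^{e\rho_i}\Lambda_0\subseteq\Lambda_i\subseteq\Lambda_0$. Add $k_0-|S|$ extra indices with $\Lambda_i=\Lambda_0$. Let $\Delta\ge0$ be the least valuation of $\bigwedge_i\lambda_i$ with $\lambda_i\in\Lambda_i$. Applying Lemma \ref{lem:der} to each point in turn gives $R^0(S)\le\Delta$.

For $u\in\Z^{k_0}$, put
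\[
\Lambda(u)=\sum_i\tau^{-u_i}\Lambda_i,\qquad\varphi(u)=v(\det\Lambda(u))+\sum_iu_i.
\]
Clearly $\varphi(u)\le\Delta$. Choose $u$ maximizing $\varphi$, and let $V_i$ be the image of $\tau^{-u_i}\Lambda_i$ in $\Lambda(u)/\tau\Lambda(u)$. If $\dim\sum_{i\in J}V_i<|J|$ for some $J$, then lowering $u_i$ by one for all $i\notin J$ would increase $\varphi$. So by Rado's theorem there is a basis with one vector in each $V_i$. Hence $\varphi(u)=\Delta$.

Let $\fa$ be the lattice of forms dual to $\Lambda(u)$. After adding a constant to $u$, we may assume that $\fa$ is primitive, say of colength $\ell$ in $O[x]_e$. By maximality, $u_i$ is the value of $\fa$ on $B(p_i,\rho_i)$ for $i\in S$, and $u_i=0$ for the extra indices. Therefore
\[
\Delta=\sum_{i\in S}u_i-\ell,\qquad\ell\le\sum_{i\in S}u_i\le e\sigma.
\]

Next we bound each $u_i$. Give $w$ of the extra indices the functionals $f\mapsto\tau^{j\rho_i}\partial_1^jf(p_i)$, for $0\le j<w$. Up to powers of $\tau$ they are part of a basis of $\Lambda_0$. Distribute the rest of this basis among the other indices, multiplied by $\tau^{e\rho_j}$ for $j\in S$. The resulting wedge has valuation at most $w^2\rho_i+e\sigma$. Since $\Lambda_j\subseteq\tau^{u_j}\Lambda(u)$, it has valuation at least $\Delta+wu_i$. Hence $u_i=O(\sqrt e\,\sigma)$.

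Now apply Proposition \ref{prop:approx}. Then apply Lemma \ref{lem:stable}, with $q_i=p_i'$ for $i\in S$ and $q_i$ a Gauss point otherwise. We obtain
\[
\Delta\le\Bigl(\frac k{k_0}-1\Bigr)\ell+\frac e{n+2}\sum_{i\in S}\alpha_i+\eps^2e(n\sigma+k)+O_\eps(\sqrt e\,\sigma).
\]
The first term is $O(\sigma)$, and we conclude by \eqref{eq:alpha}.
\end{proof}

In case (T) we have $k>k_0$, so the last $k-k_0$ points are not controlled by $\oo(e)$. The danger is that, modulo a high power of $\tau$, the remaining sections lie in a subsheaf of smaller rank. We rule this out using the stability of the tangent bundle.

\begin{lemma}\label{lem:sub}
Assume case (T). Let $\kappa\supseteq\C$ be a field, let $1\le a<n$, and let $V\subseteq W\otimes\kappa$ generate a subsheaf of rank at most $a$.
\begin{enumerate}
\item We have $\dim V\le ak_0+O(e^{n-2})$.
\item If all wedges of $a$ elements of $V$ vanish to order at least $t$ at some point, then $\dim V\le ak_0+O(e^{n-1})-(\min(t,e)/n)^n/n!$.
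\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\theta_1,\dots,\theta_a\in H^0(\Omega_{\p^n}(2))$ which are jointly injective on $V$. Put
\[
V_j=\{\theta_j(s)\mid s\in V,\ \theta_1(s)=\dots=\theta_{j-1}(s)=0\}\subseteq\kappa[x]_{e+1}.
\]
Then $\dim V=\sum\dim V_j$, and we may assume that every $V_j$ is nonzero. A product $f_1\cdots f_a$ with $f_j\in V_j$ equals $(\theta_1\wedge\dots\wedge\theta_a)(s_1\wedge\dots\wedge s_a)$ for some $s_j\in V$. In the situation of (2), some $V_j$ must therefore vanish to order at least $t/a$ at the point. This gives (2).

The wedges lie in a line bundle $\oo(m)\subseteq\bigwedge^a\cE$. We have $m\le ae$, because $\bigwedge^aT_{\p^n}(-a-1)=\Omega^{n-a}(n-a)$ has no sections. Let $e_j\le e+1$ be the degree of $V_j$ after removing its common factor. Then $\sum e_j\le ae$, and so $\dim V\le\sum\binom{e_j+n}n\le ak_0+O(e^{n-2})$.
\end{proof}

The first step of the next proof is modeled on the stationarity argument for joins \cite{Adl}.

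\begin{proposition}\label{prop:rank}
Assume case (T) and let $\delta>0$. If $e$ is large in terms of $n$ and $\delta$, then for every $S\subseteq I$ and a new Gauss point $\g$,
\[
R(\g|\hat S)=O(\delta e^{2-n}\sigma+1).
\]
\end{proposition}
\begin{proof}
If $\sigma=0$, all the points have generic reductions and the left side vanishes by (F2). Assume $\sigma>0$, and put
\[
L_0=\lceil\delta e^{2-n}\sigma\rceil,\qquad L_a=(4n)^{2a}L_0,\qquad\Gamma=L_{n-1}.
\]
Suppose for a contradiction that $R(\g|\hat S)\ge\Gamma$. In this proof $p_1,\dots,p_k$ denote the points of $\hat S$, and $\rho_i=0$ for the Gauss ones.

We use \emph{auxiliary sets} $\cA$, made of $O(1)$ independent points, each a Gauss point or the generic point of some $B(p_i,\rho_i)$. We enlarge $O$ accordingly. Set
\[
\cK(\cA)=\{s\in W\otimes O\mid s=0\text{ on }\hat S,\ s\equiv0\bmod\tau^\Gamma\text{ on }\cA\}+\tau^\Gamma W\otimes O.
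\]
Define $\cK_i(\cA)\supseteq\cK(\cA)$ in the same way, omitting the condition at $p_i$.

Call $i$ \emph{free} if its ball was not used for $\cA$. For such $i$, the module $\cK_i(\cA)$ is defined over a field $F$ with $A(p_i/F)=\rho_i$, so Lemma \ref{lem:der} applies to its minors. These have degree at most $2ne$. For a module $\cL$ of sections, let $\cL|_q\subseteq O^n$ be its image at $q$, and let $m_a(\cL,q)$ be the value of its $a\times a$ minors at $q$.

\smallskip\noindent\emph{Step 1. Given a ball, we can enlarge $\cA$ by $O(1)$ points so that}
\begin{equation}\label{eq:stat}
\tau^{L_0}\cK_i(\cA)|_q\subseteq\cK(\cA)|_q\quad\text{for all }i,
\end{equation}
\emph{where $q$ is a new Gauss point or a new generic point of the ball.}

Add $t$ such pairs of points to $\cA$. Evaluate at all auxiliary points, modulo $\tau^\Gamma$, the integral sections vanishing on $\hat S$. Let $\psi(t)$ be the length of the cokernel, and define $\psi_i(t)$ with $p_i$ omitted. Then $0\le\psi-\psi_i\le n\Gamma$.

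The increment $\psi'(t)=\psi(t+1)-\psi(t)$ is the colength of the image of $\cK$ at the next pair. So it is nondecreasing and lies in $[0,2n\Gamma]$, and the same holds for $\psi_i'$. Put $T=2n\Gamma/L_0=O(1)$. There is $t=O(1)$ with $t\ge T$ and $\psi'(t)-\psi'(t-T)\le L_0/2$. For this $t$ and every $i$,
\[
\psi_i'(t)\ge\frac{\psi_i(t)-\psi_i(t-T)}T\ge\psi'(t-T)-\frac{n\Gamma}T\ge\psi'(t)-L_0.
\]
This gives \eqref{eq:stat}.

\smallskip\noindent\emph{Step 2. Assume \eqref{eq:stat}, and suppose that $m_a(\cK_i(\cA),p_i)\le L'<\Gamma$ for $t$ indices $i$. Then there is a direct summand $\cL\subseteq W\otimes O$ of rank at least $at$ such that $\tau^{L'+L_0}\cL|_q\subseteq\cK(\cA)|_q$ for both points $q$.}

Evaluate the sum of these $\cK_i(\cA)$ at the $t$ points, modulo $\tau^{L'+1}$. The image is a direct sum of $t$ modules, each needing at least $a$ generators. So the sum has at least $at$ elementary divisors of exponent at most $L'$ in $W\otimes O$. It therefore contains $\tau^{L'}\cL$ for a summand $\cL$ of that rank.

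\smallskip\noindent\emph{Step 3. For $a=n-1,\dots,0$ there is $\cA$ with $m_{a+1}(\cK(\cA),\g)\ge L_a$.}

For $a=0$ this is the desired contradiction. Indeed $r>n|\cA|$, so $\cK(\cA)$ contains a primitive section. For $a=n-1$ it holds with $\cA=\varnothing$, by assumption. Suppose that it holds for some $a\ge1$, and note that it persists when $\cA$ grows. Put $L=L_{a-1}$ and $\rho^*=4\,n!\,\sigma/e^{n-1}$.

Enlarge $\cA$ as in Step 1, using only Gauss points. At least $k_0+e^{n-1}/(2\,n!)$ free indices satisfy $\rho_i\le\rho^*$. Suppose that $m_a(\cK_i(\cA),p_i)\le4nL$ for all of them. Step 2 then gives a summand $\cL$ with
\[
m_{a+1}(\cL,\g)\ge16n^2L-n(4n+1)L>0.
\]
Its reduction generates a sheaf of rank at most $a$, and this contradicts Lemma \ref{lem:sub}(1). So some free $i$ has $\rho_i\le\rho^*$ and $m_a(\cK_i(\cA),p_i)>4nL$. By Lemma \ref{lem:der}, the $a\times a$ minors of $\cK(\cA)$ have value greater than $4nL$ on $B(p_i,\rho_i)$.

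Enlarge $\cA$ as in Step 1, using this ball. If now $m_a(\cK(\cA),\g)\ge L$, the induction step is complete. Suppose not. By Lemma \ref{lem:der}, we have $m_a(\cK_j(\cA),p_j)\le2L$ for every free $j$ with $2ne\rho_j\le L$. This covers all but $O_\delta(e^{n-1})$ indices.

Step 2 gives a summand $\cL$ of rank at least $ak_0-O_\delta(e^{n-1})$, whose reduction again generates a sheaf of rank at most $a$. Its $a\times a$ minors have value at least $4nL-3nL\ge L$ on the ball. Hence their reductions vanish at the reduction of $p_i$ to order at least $L/\rho^*\ge\delta e/(4\,n!)$. This contradicts Lemma \ref{lem:sub}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Order $I$ uniformly at random as $i_1,\dots,i_k$, independently of $P$, and put $S_j=\{i_1,\dots,i_j\}$. The numbers $\EE A(i_j|S_{j-1})$ are nondecreasing in $j$ and have sum $A$. Let $t=\lceil\eps k\rceil$ and $S=S_{k-t}$. Then
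\[
\EE\sigma=(k-t)\,\EE A(i_{k-t}|S_{k-t-1})\le A/\eps.
\]
For $e$ large in terms of $\eps$, we also have $|S|\le k_0-w$.

Since $\cE(-e)$ is globally generated, $R(q|\cS)\le\mu R^0(q|\cS)$ whenever $|\cS|<k_0$. In that range $R^0(\g|\cS)=0$. Hence
\[
R(\hat S)\le\mu R^0(S)+\max(k-k_0,0)\,R(\g|\hat S).
\]
Apply Proposition \ref{prop:scalar}, and Proposition \ref{prop:rank} with $\delta=\eps^2$. Since $A\ge e^{3n}$, for $e$ large in terms of $\eps$ we get
\[
\EE R(\hat S)\le\Bigl(\frac1{n+2}+O(\eps)\Bigr)cA.
\]

Now let $j>k-t$ and condition on $S_{j-1}$. Apply Proposition \ref{prop:approx} to $\fa=\fa_{S_{j-1}}$ and $J=I\setminus S_{j-1}$, with radii $A(i|S_{j-1})$. By Lemma \ref{lem:der}, we have $u_i=\fa(p_i)$ and $\fa(p_i')\le cA(p_i'/K)$. By Lemma \ref{lem:heavy} we may take $L=O(\sqrt e\,A)$. Since $i_j$ is uniform in $J$,
\[
\EE\,\fa_{S_{j-1}}(p_{i_j})\le c\,\EE\alpha_{i_j}+\eps^2e\bigl(n\,\EE A(i_j|S_{j-1})+1\bigr)+O_\eps\Bigl(\frac{\sqrt e\,A}{k-j+1}\Bigr).
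\]
By \eqref{eq:alpha}, the sum over $j>k-t$ is $O(\eps cA)+O_\eps(A\sqrt e\log e)$. We add it to the previous estimate using \eqref{eq:chain}. Choosing $\eps$ small and then $e$ large, we find
\[
\ord_E\fm\le\frac{c\,a_E}{n+7/4}.
\]
This proves the theorem when $a_E\ge4n+7$.

Suppose that $2\le a_E<4n+7$. The numbers $A(i_j|S_{j-1})$ are multiples of $b$, so at most $a_E$ of them are nonzero. By \eqref{eq:chain} and Lemma \ref{lem:heavy}, $\ord_E\fm=O(\sqrt e)$, and so $\alpha\ord_E\fm\le1$. Finally, if $a_E=1$ then $E$ is a divisor on $B$, and $\ord_E\fm=0$ by Proposition \ref{prop:dom}.
\end{proof}

\section{The canonical class of the moduli space}\label{sec:can}

The ideal $\fm$ descends to $Q$. Let $Q'\to Q$ be a log resolution, on which it becomes $\oo(-D)$. Since $B^s\to Q$ is smooth, Theorem \ref{thm:local} gives
\begin{equation}\label{eq:can}
K_{Q'/Q}\ge\alpha D.
\end{equation}
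Let $M$ be a smooth projective model of $Y/G$ which maps to $Q'$ and on which $S_N$ acts regularly. Put $F=\C(M)$. We normalize $p_1,\dots,p_{n+2}$ to be the standard frame. This gives points $p_i\in\p^n(F)$ and subspaces
\[
U\subseteq\cK\subseteq W\otimes F,
\]
where $\cK$ is the $r$-dimensional space of sections vanishing at $p_1,\dots,p_k$. It is defined over $\C(Q)$.

Fix an $S_N$-invariant linear functional $\deg$ on $N^1(M)_{\mathbb R}$ which is nonnegative on effective divisors. We apply it to classes on $Q$ and $Q'$ by pulling back. The \emph{height} of a subspace $V\subseteq F^m$ with Pl\"ucker vector $\xi$ is
\[
\hgt V=-\sum_E\ord_E(\xi)\deg E,
\]
where $E$ runs over the prime divisors of $M$. It is the degree of a linear system without fixed part, so it is nonnegative. As for heights over number fields,
\begin{align}
\hgt V^\perp=\hgt V,\qquad\hgt(V+V')+\hgt(V\cap V')&\le\hgt V+\hgt V',\label{eq:sub}\\
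\hgt(V\cap\ker\phi)+\hgt\phi(V)&\le\hgt V\quad\text{for $\phi$ linear and defined over $\C$}.\label{eq:lin}
\end{align}
The inequality in \eqref{eq:sub} follows from \eqref{eq:HF}. For \eqref{eq:lin}, in a basis adapted to $\ker\phi$ the products of the Pl\"ucker coordinates of the two spaces on the left are Pl\"ucker coordinates of $V$.

A \emph{cross-ratio} is the function on $M$ obtained by projecting four of the points from the span of $n-1$ others. The group $S_N$ permutes the cross-ratios transitively, so their polar divisors all have the same degree $h$. For $i>n+2$, the affine coordinates of $p_i$ are cross-ratios. Hence cross-ratios generate $F$, and
\begin{equation}\label{eq:pts}
\hgt p_i\le nh\qquad\text{for all }i\le N.
\end{equation}
This is where we use that all $N$ points are labeled. It forces the equations to have small height too.

\begin{proposition}\label{prop:height}
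We have $\hgt U=O(e^n)\,h$.
\end{proposition}
\begin{proof}
Let $I_a\subseteq F[x]_a$ be the space of forms vanishing at all $N$ points. By \eqref{eq:sub} and \eqref{eq:pts},
\begin{equation}\label{eq:Ia}
\hgt I_a\le anNh.
\end{equation}
We bound $\hgt I_a$ from below by restricting to a curve $C$ defined over $\C$.

In case (CI), let $C$ be a general rational normal curve and put $e_0=ne$. Then $U|_C$ gives $n$ binary forms of degree $e_0$. In case (T), let $C$ be a general rational normal curve of a general hyperplane and put $e_0=(n-1)e$. Then
\[
\cE|_C=\oo(e_0)\oplus\oo(e_0+1)^{n-1},
\]
where the first summand is the direction normal to the hyperplane. So $U|_C$ again gives $n$ binary forms. In both cases, let $J_j\subseteq F[t_0,t_1]_{e_0+j}$ be the graded pieces of the ideal that they generate.

We claim that $\hgt J_0=\hgt U$. The Pl\"ucker coordinates of $J_0$ are linear in those of $U$. Call a pair $(U,C)$ over $\C$ \emph{bad} if they all vanish. For each $U$ some $C$ is not bad. In case (CI), take $C$ through $n$ general points. In case (T), a nonzero vector field is not tangent to every hyperplane.

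For large $e$ the map $W\to H^0(\cE|_C)$ is surjective. So for fixed $C$ the bad $U$ have codimension at least $e_0+2-n$, and for general $U$ no curve of the family is bad. Thus the bad pairs contain no divisor in the product of the family of curves with the domain of definition of $U$ in $M$. For general $C$, the bad locus in $M$ has codimension at least two. The claim follows.

By the same surjectivity the $n$ binary forms are general. They have no syzygy in degree at most $e_0+j_1$, where $j_1=\lfloor e/n\rfloor-1$. To see this, specialize them to monomials with $t_1$-exponents $0,\lfloor e/n\rfloor,\dots,(n-1)\lfloor e/n\rfloor$. Hence for $1\le j<j_1$,
\[
t_0J_j+t_1J_j=J_{j+1},\qquad t_0J_j\cap t_1J_j=t_0t_1J_{j-1}.
\]
By \eqref{eq:sub}, the nonnegative sequence $\hgt J_j$ is concave on $[0,j_1]$. Therefore $\hgt J_j\ge\frac12\hgt U$ for $0\le j\le j_1/2$.

By (F1) and Serre vanishing, $I_a|_C=J_{(a-e)\deg C}$ as soon as $a-e$ exceeds a constant depending on $n$. Choose a quadric $z$ over $\C$ containing $C$ and none of the $p_i$. Then $I_a\cap(z)=zI_{a-2}$, so \eqref{eq:lin} gives
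\[
\hgt I_a\ge\hgt I_{a-2}+\hgt(I_a|_C).
\]
We sum over every second $a$ up to $e+j_1/(2n)$. For some $a\le2e$ this gives $e\hgt U=O(\hgt I_a)$, and we conclude by \eqref{eq:Ia}.
\end{proof}

The hyperplane class of the $i$-th factor of $B$ descends to a class in $\operatorname{Pic}(Q)\otimes\Q$. By symmetry its degree $\lambda$ does not depend on $i$. The canonical class of $Q$ is the descent of that of $B$. A cross-ratio of points among the first $k$ is a quotient of two products of two brackets. Hence
\begin{equation}\label{eq:lambda}
\deg K_Q=-(n+1)k\lambda,\qquad0\le h\le2(n+1)\lambda.
\end{equation}

\begin{lemma}\label{lem:absorb}
We have $\deg D+\hgt\cK\ge ck\lambda-O(re)\lambda$.
\end{lemma}
\begin{proof}
The generators of $\fm$ are the coordinates of an $\SL_{n+1}$-covariant $\xi$ of multidegree $(c,\dots,c)$ with values in $\bigwedge^rW$. It is a Pl\"ucker vector for the sections vanishing at the $k$ points.

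Let $g$ be the matrix whose $j$-th column is $p_j$ times the bracket of $p_1,\dots,p_{n+1}$ with $p_j$ replaced by $p_{n+2}$. It sends the standard frame to $p_1,\dots,p_{n+2}$. Up to a scalar, $g^{-1}$ acts on $W$ by an operator $\Phi$, namely $s\mapsto s(gx)$ in case (CI) and $s\mapsto\operatorname{adj}(g)s(gx)$ in case (T). Both $\Phi$ and $(\det g)^{e+1}\Phi^{-1}$ are polynomial in $g$.

The coordinates of $(\bigwedge^r\Phi)\xi$ are Pl\"ucker coordinates of $\cK$. They are invariants of multidegree at least $(c,\dots,c)$, and the ideal that they generate contains $(\det g)^{r(e+1)}\fm$. Their fixed part on $M$ therefore has degree at most $\deg D+O(re)\lambda$.
\end{proof}

\begin{lemma}\label{lem:two}
We have
\[
\deg K_{M/Q'}\ge-2nrh\qquad\text{and}\qquad\deg K_{M/Q'}\ge\nu\hgt\cK-r\hgt U.
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:dom} and a dimension count, $M$ is generically finite over the Grassmannian $\Gr(\nu,\cK)$ over $\C(Q)$. So $M\to Q'$ has relative dimension $\nu(r-\nu)\le nr$.

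Choose that many cross-ratios, algebraically independent over $\C(Q)$. Wedge their differentials with the pullback of a rational top form on $Q'$. The poles of a differential are at most twice the poles of the function. This gives the first inequality.

The canonical bundle of $\Gr(\nu,\cK)$ is $(\det U)^r\otimes(\det\cK)^{-\nu}$. So Pl\"ucker vectors $\eta$ of $U$ and $\xi$ of $\cK$ determine a nonzero relative top form $\theta$. Let $E$ be a prime divisor of $M$. Choose a basis of $\cK$ over $\C(Q)$ in echelon form, with respect to a Pl\"ucker coordinate of least order along $E$. In this basis $U$ lies in a standard chart of the Grassmannian, with coordinates regular along $E$. Then $\theta$ is the wedge of their differentials, times a function of order $r\ord_E\eta-\nu\ord_E\xi$. Summing over $E$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
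Combine the two inequalities of Lemma \ref{lem:two} with weights $1-\alpha$ and $\alpha$. Together with \eqref{eq:can} and \eqref{eq:lambda}, this gives
\[
\deg K_M\ge-(n+1)k\lambda+\alpha(\deg D+\hgt\cK)-\alpha r\hgt U-2nrh.
\]
Recall that $\alpha c=n+\frac32$, that $\alpha=O(1/e)$ and that $r=O(\sqrt e)$. By Lemma \ref{lem:absorb} and Proposition \ref{prop:height},
\[
\deg K_M\ge\Bigl(\frac k2-O(e^{n-1/2})\Bigr)\lambda.
\]
Since $k\sim e^n/n!$, we get $\deg K_M\ge h$ for $e$ large. The bound on $e$ does not depend on the functional.

Let $H$ be the average of the polar divisors of all cross-ratios. It is big, because the cross-ratios generate $F$. We have shown that $\deg(K_M-H)\ge0$ for every invariant functional which is nonnegative on effective divisors. The class $K_M-H$ is $S_N$-invariant, so by averaging the same holds for functionals which are not invariant. Thus $K_M-H$ is pseudoeffective, and $K_M$ is big.
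\end{proof}

\section{Tensors with rational eigenpoints}

For large $n$ we use a theorem of Koll\'ar and Zhuang \cite[Section 5]{KZ}: if $S_N$ acts faithfully on a smooth projective rationally connected variety of dimension $m$, then $N\le4m+1$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The variety $Y_{n,d}$ dominates $M_{n,d}$. By Theorem \ref{thm:A}, for each $n$ it is unirational for only finitely many $d$. For $e=d-1\ge2$ we have $N>e^n$ and
\[
\dim Y_{n,d}<(n+1)\binom{e+n}n=(n+1)e^n\prod_{i=1}^n\Bigl(\frac1i+\frac1e\Bigr)\le(n+1)\binom{n+2}2\frac{e^n}{2^n}.
\]
For $n\ge13$ the right side is less than $e^n/4$. By Lemma \ref{lem:irr}, the variety $Y_{n,d}$ is irreducible, and $S_N$ acts faithfully on it. So by \cite{KZ} it is not unirational for any $d\ge3$. This proves (1).

A family as in (2) gives a map from the curve to $M_{n,d}$, passing through a very general point. A variety of general type is not covered by curves of geometric genus at most one, so the map is constant.

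Finally, the tensors in (3) give rational points of $Y_{n,d}$. If they were dense, rational points would be dense on $M_{n,d}$, which has a model over $\Q$. The Bombieri--Lang conjecture asserts that this does not happen on a positive-dimensional variety of general type.
\end{proof}

For symmetric tensors, where $g_i=\partial_if$ for a form $f$, the same theorem of Koll\'ar and Zhuang gives a partial result.

\begin{proposition}\label{prop:sym}
Let $n\ge3$ and let $d$ be large. The variety of forms $f\in\C[x_0,\dots,x_n]_d$ with an ordering of their $N$ eigenpoints is irreducible and not unirational.
\end{proposition}
\begin{proof}
The gradients of $f$ at two distinct points can be prescribed freely, so the monodromy is doubly transitive. Near $p=(1:0:\dots:0)$, the eigenscheme is the critical scheme of $f/(\sum x_i^2)^{d/2}$. Prescribe the $3$-jet of this function at $p$ to be $y_1^3+y_2^2+\dots+y_n^2$. For $d\ge5$, the forms with zero $3$-jet at $p$ generate the $1$-jets at every other point. So a general $f$ with the prescribed jet has one double eigenpoint and $N-2$ simple ones. As in Lemma \ref{lem:irr}, the monodromy group is $S_N$.

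The ratio $N/\binom{d+n}n$ tends to $n!>4$, and we conclude by \cite{KZ}.
\end{proof}

We do not know whether the analogue of Theorem \ref{thm:A} holds for symmetric tensors modulo the orthogonal group. It would also be interesting to find the least value of $d_0(2)$. The first open case is that of the thirteen eigenpoints of a $3\times3\times3\times3$ tensor.

\end{document}
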